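\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\calv}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\begin{flushright}
{\sf Claude. Autonomous unpublished manuscript}
\end{flushright}
\vskip 2em
\begin{center}\Large
Equivariant Modularity via Commuting Pairs
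\end{center}
\vskip 2em

\begin{abstract}\noindent
Maier, Nikolaus and Schweigert proved that a weak action of a finite
group $J$ on a finite group $G$ gives rise to a $J$-modular tensor
category. We prove this theorem directly from Kirillov's definition of
$J$-modularity. Twisted characters turn the extended $S$-operator into
$|G|$ times the substitution $(y,b)\mapsto(b,y^{-1})$ on commuting pairs
in the associated group extension, so that $S^4=|G|^4\,\id$. The only
result we quote is Wedderburn's theorem.
\end{abstract}

\noindent
{\sc Keywords}: Equivariant modular tensor category, Dijkgraaf-Witten
theory, extended Verlinde algebra, twisted character.

\tableofcontents

\section{Introduction}

A weak action of a finite group $J$ on a finite group $G$ determines an
extension $1\to G\to H\to J\to 1$. Equivariant Dijkgraaf-Witten theory
attaches to it a category $\calc^J(G)$, which can be described by
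$H$-graded vector spaces with a compatible action of $G$. The main
theorem of \cite{MNS}, theorem 4.34 there, says that $\calc^J(G)$ has a
natural structure of a $J$-modular tensor category. This note gives an
elementary proof, for which there is both an algebraic and a geometric
motivation.

\subsection{Algebraic motivation: modularity without orbifolds}

The definition of $J$-modularity adopted in \cite{MNS} is Kirillov's
\cite{Ki}: an operator $S$, which involves all twisted sectors, has to
be invertible. The proofs known to us reach this conclusion through
another category or through a field theory.
\begin{enumerate}
\item In \cite{MNS}, the category is realized by a Hopf algebra with a
weak $J$-action. An orbifold Hopf algebra is constructed and identified
with the Drinfel'd double $\cald(H)$. The proof then quotes the
modularity of $\cald(H)$ and Kirillov's theorem \cite[Theorem 10.5]{Ki}
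that an equivariant category is modular if and only if its orbifold is.
The theory of graded centers \cite{GNN} can replace the Hopf algebras,
but the two quoted results remain.
\item Turaev and Virelizier \cite[Section 5]{TV} realize the category as
a graded center and deduce from \cite{Mu} that its neutral sector is
modular. This is $J$-modularity in the sense of Turaev \cite{Tu}. To
pass to Kirillov's notion, one applies
\cite[Proposition 4.56]{DGNO} and then again \cite[Theorem 10.5]{Ki}.
The same passage is used in recent work on vertex algebras \cite{Xu}.
\item Schweigert and Woike \cite{SW} prove equivariant modularity for
circle categories of extended equivariant field theories, as part of
their theory of orbifolds.
\end{enumerate}
These routes rest on theorems about general tensor categories or field
theories. For a category built from finite groups, one would like to
write down $S$ and see its inverse.

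\subsection{Geometric motivation: bundles on the torus}

The operator $S$ should describe a quarter turn of a torus. An
$H$-bundle on the torus is given by a pair of commuting monodromies, and
the quarter turn permutes such pairs. For $J=1$, this description of $S$
is classical. It underlies Lusztig's non-abelian Fourier transform
\cite{Lu} and the modular transformations of \cite{DVVV}, and it is
worked out for the Drinfel'd double in \cite{KSSB}. Lusztig also has a
Fourier transform for normal subgroups with cyclic quotient
\cite[Chapter 4]{Lu}; for crossed $S$-matrices of general modular
categories, see \cite{De}.

We take the idea of permuting commuting pairs from these sources. Our
contribution is to carry it out for Kirillov's operator and an arbitrary
extension, in a form in which the twisted sectors cost no extra work.

\subsection{Summary of the results}

Section \ref{sec:def} fixes the definitions. In section \ref{sec:cat},
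we let $J$ act through the summands of an induced module, as is usual in
Clifford theory. No section $J\to H$ and no cocycle enters, and each
ribbon axiom becomes a one-line identity. We also check that the
resulting structure is the one of \cite{MNS}.

Section \ref{sec:mod} contains the proof of modularity. We assign to
each element $f$ of the extended Verlinde space a function $\chi_f$ on
$H\times H$ that determines $f$, and we show that
\[
\chi_{Sf}(y,b)=|G|\;\chi_f(b,y^{-1}) .
\]
Theorem \ref{thm:main} follows at once. We use no orbifold, no
classification of simple objects and no prior modularity result. The
modularity of the Drinfel'd double, from which the first two routes
above start, is the special case $J=1$ of the same computation.

No result of \cite{MNS} is used. The existence of the extended field
theory itself \cite[Theorem 3.16]{MNS} is a separate statement, which we
neither need nor reprove.

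Throughout, $\KK$ is an algebraically closed field whose characteristic
does not divide $|G|$. This includes characteristic zero, the case
treated in \cite{MNS}. All vector spaces are finite-dimensional.

\section{Equivariant categories and modularity}\label{sec:def}

The two definitions recalled in this section are those of
\cite[Definition 4.8]{MNS} and \cite[Definition 10.1]{Ki}; the first
goes back to Turaev \cite{Tu}.

\subsection{Equivariant ribbon categories}

\begin{Definition}\label{def:pre}
A \emph{$J$-premodular category} is a $\KK$-linear, abelian, finitely
semisimple, rigid monoidal category $\calc=\bigoplus_{j\in J}\calc_j$
with bilinear tensor product, absolutely simple unit and
$\calc_i\otimes\calc_j\subset\calc_{ij}$, together with the following
data:
\begin{itemize}
\item linear monoidal functors $V\mapsto{}^jV$ with ${}^1V=V$ and
${}^i\calc_j\subset\calc_{iji^{-1}}$, and an associative system of
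monoidal natural isomorphisms ${}^i({}^jV)\to{}^{ij}V$, the compositors;
\item for $U\in\calc_i$, natural isomorphisms
$c_{U,V}:U\otimes V\to{}^iV\otimes U$ and $\theta_U:U\to{}^iU$.
\end{itemize}
For $U\in\calc_i$, $V\in\calc_j$, $W\in\calc$ and $k\in J$, one requires
\begin{align}
c_{{}^kU,{}^kV}&={}^k(c_{U,V}),\qquad
\theta_{{}^kU}={}^k(\theta_U),\label{ax:equiv}\\
c_{U,V\otimes W}&=(\id\otimes c_{U,W})\circ(c_{U,V}\otimes\id),
\label{ax:hex1}\\
c_{U\otimes V,W}&=(c_{U,{}^jW}\otimes\id)\circ(\id\otimes c_{V,W}),
\label{ax:hex2}\\
\theta_{U\otimes V}&=c_{{}^{ij}V,{}^iU}\circ c_{{}^iU,{}^jV}\circ
(\theta_U\otimes\theta_V),\label{ax:bal}\\
\theta_{{}^i(U^*)}&=(\theta_U)^*.\label{ax:dual}
\end{align}
Here we omit associators, compositors, the monoidal structure of the
action and the isomorphisms ${}^k(U^*)\cong({}^kU)^*$ that it induces.
\end{Definition}

Rigidity supplies $\ev_U:U^*\otimes U\to\mathbf 1$ and
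$\coev_U:\mathbf 1\to U\otimes U^*$. The twist supplies a second
evaluation, or equivalently a pivotal structure,
\begin{equation}\label{eq:tev}
\tev_U:=\ev_{{}^iU}\circ c_{{}^iU,U^*}\circ(\theta_U\otimes\id):\quad
U\otimes U^*\to\mathbf 1 ,
\end{equation}
and with it the dimension $d_U:=\tev_U\circ\coev_U$.

\subsection{The extended Verlinde space}

Let $\Lambda_j$ be a set of representatives for the simple objects of
$\calc_j$, and let $\Lambda$ be the union of these sets. The
\emph{extended Verlinde space} is
\[
\calv:=\bigoplus_{ij=ji}\calv_{i,j},\qquad
\calv_{i,j}:=\bigoplus_{V\in\Lambda_j}\Hom_\calc(V,{}^iV).
\]
Suppose that $i$ and $j$ commute, and let $V\in\calc_j$, $W\in\calc_i$
and $f:V\to{}^iV$. A loop that carries the coupon $f$ and encircles a
strand labeled by $W$ defines the morphism
\begin{equation}\label{eq:loop}
L_f(W):\ W\xrightarrow{\coev\otimes\id}V\otimes V^*\otimes W
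\xrightarrow{f\otimes c^2}{}^iV\otimes{}^iV^*\otimes{}^{j^{-1}}W
\xrightarrow{\tev\otimes\id}{}^{j^{-1}}W ,
\end{equation}
where $c^2:=c_{{}^{j^{-1}}W,V^*}\circ c_{V^*,W}$. We extend $L_f(W)$
additively to $f\in\calv_{i,j}$.

\begin{Definition}\label{def:mod}
Let $S:\calv\to\calv$ be the linear map with components
\[
\calv_{i,j}\to\calv_{j^{-1},i},\qquad
f\mapsto\big(d_W\,L_f(W)\big)_{W\in\Lambda_i}.
\]
The category $\calc$ is \emph{$J$-modular} if $S$ is invertible.
\end{Definition}

This is the operator $\tilde s$ of \cite[(9.3)]{Ki}, where
\eqref{eq:loop} is drawn as a diagram; see also \cite[Section 4]{Gr}.

\section{The equivariant Dijkgraaf-Witten category}\label{sec:cat}

We describe the category $\calc^J(G)$ in terms of graded vector spaces
and make it $J$-premodular. The weak action enters only through its
extension
\[
1\to G\to H\stackrel{\pi}{\to}J\to 1 .
\]
We write $H_j:=\pi^{-1}(j)$.

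\subsection{Twisted sectors}

Let $P_j$ be the $J$-cover of the circle that has monodromy $j$ at a
chosen point $p\in P_j$. A $P_j$-twisted $G$-bundle is an $H$-bundle $Q$
with a $\pi$-equivariant bundle map $Q\to P_j$. By definition, the
$j$-th sector of $\calc^J(G)$ consists of the functors from the groupoid
of these bundles to vector spaces.

The points of $Q$ over $p$ form a $G$-torsor. The monodromy of $Q$ at
such a point $q$ is an element $a\in H_j$, and every element of $H_j$
occurs. A morphism to a second twisted bundle, with point $q'$ and
monodromy $a'$, is determined by the image $q'g$ of $q$, where $g\in G$.
It exists precisely if $a'=gag^{-1}$. The groupoid is therefore
equivalent to the conjugation groupoid $H_j/\!/G$.

We thus identify $\calc:=\calc^J(G)$ with the category of graded vector
spaces $V=\bigoplus_{a\in H}V_a$ with a $G$-action such that
$g.V_a=V_{gag^{-1}}$. The objects of $\calc_j$ are those supported on
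$H_j$. The tensor product has the diagonal action, and degrees multiply.
The unit is $\KK$ in degree $1$. The dual is the contragredient module,
graded by $(V^*)_a=(V_{a^{-1}})^*$. Associators, evaluations and
coevaluations are those of vector spaces.

Write $\delta_a$ for the projection onto degree $a$. Then $\calc$ is the
category of modules over the algebra $A$ with basis
$(\delta_a g)_{a\in H,\,g\in G}$. In this algebra, the $\delta_a$ are
orthogonal idempotents with sum $1$, and $g\delta_a=\delta_{gag^{-1}}g$.

\begin{Lemma}\label{lem:wed}
The category $\calc$ is finitely semisimple. Moreover:
\begin{enumerate}
\item If linear maps $F_V\in\End_\KK(V)$, one for each $V\in\Lambda$,
satisfy $\sum_V\tr_V(\delta_a gF_V)=0$ for all $a\in H$ and $g\in G$,
then all $F_V$ vanish.
\item For $b\in H_i$ and $g\in G$,
\[
\sum_{W\in\Lambda_i}\dim W\cdot\tr_W(\delta_b g)=
\begin{cases}|G|&\text{if }g=1,\\ 0&\text{otherwise.}\end{cases}
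\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Averaging a degree-preserving projection onto a subobject over $G$ gives
a projection in $\calc$. Hence $A$ is semisimple, and Wedderburn's
theorem says that $A\to\bigoplus_{V\in\Lambda}\End_\KK(V)$ is an
isomorphism. Part 1 is the non-degeneracy of the trace pairing on this
sum of matrix algebras.

Since $\delta_b$ annihilates the sectors other than $\calc_i$, the sum
in part 2 is the trace of left multiplication by $\delta_b g$ on $A$. An
element $g\neq1$ permutes the basis of $A$ without fixed points, and
$\delta_b$ projects onto the span of $|G|$ basis vectors.
\end{proof}

\subsection{Action, braiding and twist}

For $j\in J$ and $V\in\calc$, put
\[
{}^jV:=\KK[H_j]\otimes_{\KK[G]}V ,
\]
and write $x.v$ for the class of $x\otimes v$. For $j=1$ we identify
this space with $V$, so that $g.v$ keeps its meaning. For each
$x\in H_j$, the map $v\mapsto x.v$ is a linear isomorphism
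$V\to{}^jV$, which we also call $x$. We let $G$ act on ${}^jV$ by
$g.(x.v)=(gx).v$, and for $v\in V_a$ we give $x.v$ the degree
$xax^{-1}$. On morphisms, we set ${}^jf(x.v):=x.f(v)$.

The compositors and the monoidal structure of these functors are
\[
x.(y.v)\mapsto(xy).v,\qquad
x.u\otimes x.v\mapsto x.(u\otimes v),\qquad
1\mapsto x.1 .
\]
These maps are well defined, because $G$ acts diagonally on tensor
products and trivially on the unit. They are natural isomorphisms in
$\calc$. In the three coherence diagrams for associativity and
monoidality, both composites are, respectively,
\begin{align*}
x.(y.(z.v))&\mapsto(xyz).v,\\
x.u\otimes x.v\otimes x.w&\mapsto x.(u\otimes v\otimes w),\\
x.(y.u)\otimes x.(y.v)&\mapsto(xy).(u\otimes v).
\end{align*}
The unit diagrams commute because $x.1$ is identified with $1$ for all
$x$. So $J$ acts monoidally on $\calc$. When we omit the structure maps
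as in definition \ref{def:pre}, we compute with the rules
\begin{equation}\label{eq:rules}
x.(y.v)=(xy).v,\qquad x.(u\otimes v)=x.u\otimes x.v,\qquad
\langle x.\xi,x.v\rangle=\langle\xi,v\rangle
\end{equation}
for $x,y\in H$ and $\xi\in V^*$, just as if $H$ acted on our vector
spaces.

\begin{Proposition}\label{prop:pre}
The formulas
\[
c(u\otimes v):=a.v\otimes u,\qquad\theta(u):=a.u
\qquad\text{for }u\in U_a
\]
make $\calc$ a $J$-premodular category. The map $\tev$ is the usual
pairing of vector spaces, and $d_U=\dim U$.
\end{Proposition}

\begin{proof}
Let $u\in U_a$ and $v\in V_b$. Then $a.v\otimes u$ has degree
$aba^{-1}a=ab$, and $a.u$ has degree $a$. So $c$ and $\theta$ preserve
degrees. They are bijective and natural. For $x\in H$ we have
\begin{align*}
c(x.u\otimes x.v)&=(xax^{-1}x).v\otimes x.u=x.c(u\otimes v),\\
\theta(x.u)&=(xax^{-1}x).u=x.\theta(u).
\end{align*}
For $x\in G$, this says that $c$ and $\theta$ are morphisms in $\calc$.
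For general $x$, it is \eqref{ax:equiv}.

On $u\otimes v\otimes w$, both sides of \eqref{ax:hex1} give
$a.v\otimes a.w\otimes u$, and both sides of \eqref{ax:hex2} give
$(ab).w\otimes u\otimes v$. The right side of \eqref{ax:bal} is
\[
u\otimes v\mapsto a.u\otimes b.v\mapsto(ab).v\otimes a.u
\mapsto(aba^{-1}a).u\otimes(ab).v=(ab).(u\otimes v),
\]
which is $\theta(u\otimes v)$.

For $\xi\in(U^*)_{a^{-1}}$, the vector $a.\xi$ has degree $a^{-1}$, so
$\theta(a.\xi)=\xi$. On the other hand,
$\langle a.\xi,\theta(u)\rangle=\langle\xi,u\rangle$ for $u\in U_a$, and
both pairings vanish for $u$ of any other degree. This proves
\eqref{ax:dual}.

Finally, for $u\in U_a$ and any $\xi\in U^*$, the composite
\eqref{eq:tev} is
\[
u\otimes\xi\mapsto a.u\otimes\xi\mapsto a.\xi\otimes a.u
\mapsto\langle\xi,u\rangle .\qedhere
\]
\end{proof}

\subsection{Comparison with the equivariant Drinfel'd double}
\label{sec:compare}

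To recover the formulas of \cite{MNS}, choose a set-theoretic section
$s:J\to H$ with $s(1)=1$. Put $r_j:=s(j^{-1})$ and identify the vector
space $V$ with ${}^jV$ by $v\mapsto r_j^{-1}.v$. For $x\in H_j$, the
vector $x.v$ then corresponds to $(r_jx).v\in V$. Consequently:
\begin{itemize}
\item $({}^jV)_h=V_{r_jhr_j^{-1}}$, and $g\in G$ acts on ${}^jV$ as
$r_jgr_j^{-1}$.
\item The functors $V\mapsto{}^jV$ are strictly monoidal, and the
compositor is the action of
$r_{ij}r_i^{-1}r_j^{-1}
=\big(s(j^{-1})s(i^{-1})s(j^{-1}i^{-1})^{-1}\big)^{-1}$.
\item For $u\in U_a$ with $a\in H_j$, we have
$c(u\otimes v)=(r_ja).v\otimes u$ and $\theta(u)=(r_ja).u$.
\end{itemize}
The tensor product, action and braiding are thus the ones obtained from
cobordisms in \cite[Section 3.5]{MNS}. The algebra $A$ is the
equivariant double $\cald^J(G)$, and compositors and twist are those
of its module category \cite[Sections 4.2 and 4.3]{MNS}. Proposition
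\ref{prop:pre} therefore describes exactly the structure whose
modularity is asserted in \cite{MNS}.

\section{Twisted characters and modularity}\label{sec:mod}

We now compute the operator $S$. The first step is to replace the
elements of $\calv$ by functions.

\subsection{Twisted characters}

Let $f=(f_V)_{V\in\Lambda_j}\in\calv_{i,j}$. For $x\in H_i$, the
composite $x^{-1}f_V$ is a linear endomorphism of $V$.

\begin{Definition}
The \emph{twisted character} of $f$ is the function
\[
\chi_f(x,a):=\sum_{V\in\Lambda_j}\tr_V\big(\delta_a\,x^{-1}f_V\big)
\qquad(x\in H_i,\ a\in H_j).
\]
We extend it by zero to $H\times H$, and we extend $f\mapsto\chi_f$
linearly to $\calv$.
\end{Definition}

\begin{Lemma}\label{lem:chi}
The function $\chi_f$ vanishes on non-commuting pairs, and the map
$f\mapsto\chi_f$ is injective.
\end{Lemma}

\begin{proof}
The first claim holds because $x^{-1}f_V$ maps $V_a$ to $V_{x^{-1}ax}$.
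For the second, we may assume $f\in\calv_{i,j}$, since different
summands of $\calv$ give functions with disjoint supports. Fix
$x\in H_i$. If $\chi_f=0$, then for all $a\in H$ and $g\in G$
\[
\sum_{V\in\Lambda_j}\tr_V\big(\delta_a g\,x^{-1}f_V\big)
=\chi_f(xg^{-1},a)=0 .
\]
By lemma \ref{lem:wed}.1, every $x^{-1}f_V$ vanishes, so $f=0$.
\end{proof}

\subsection{Evaluation of the operator \texorpdfstring{$S$}{S}}

\begin{Proposition}\label{prop:S}
For all $f\in\calv$ and $y,b\in H$,
\[
\chi_{Sf}(y,b)=|G|\;\chi_f(b,y^{-1}).
\]
\end{Proposition}

The fourth power of the permutation $(y,b)\mapsto(b,y^{-1})$ is the
identity. Since $f\mapsto\chi_f$ is injective, the proposition gives
$S^4=|G|^4\,\id$. Together with proposition \ref{prop:pre}, this yields
the main result.

\begin{Theorem}\label{thm:main}
For every weak action of a finite group $J$ on a finite group $G$, the
category $\calc^J(G)$, with the structure of proposition \ref{prop:pre},
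is $J$-modular. The inverse of $S$ is $|G|^{-4}S^3$.
\end{Theorem}

\begin{proof}[Proof of proposition \ref{prop:S}]
We may assume $f\in\calv_{i,j}$. Both sides then vanish unless
$y\in H_{j^{-1}}$ and $b\in H_i$, so we fix such elements.

We first evaluate the loop \eqref{eq:loop} on a vector $w\in W_b$. For
each $V\in\Lambda_j$, write $\coev(1)=\sum_e e\otimes e^*$, using a
homogeneous basis of $V$. If $e\in V_a$, then $e^*$ has degree $a^{-1}$,
and the two braidings in $c^2$ act by
\[
e^*\otimes w\ \mapsto\ a^{-1}.w\otimes e^*\ \mapsto\
b'.e^*\otimes a^{-1}.w,\qquad b':=a^{-1}ba .
\]
By \eqref{eq:rules}, pairing with $f_V(e)$ produces the scalar
$\langle e^*,(b')^{-1}.f_V(e)\rangle$. The sum of these scalars over all
$V$ and all basis vectors of degree $a$ is $\chi_f(b',a)$. This equals
$\chi_f(b,a)$: if $a$ and $b$ commute, then $b'=b$, and otherwise both
numbers are zero by lemma \ref{lem:chi}. Hence
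\begin{equation}\label{eq:L}
L_f(W)\,w=\sum_{a\in H_j}\chi_f(b,a)\;a^{-1}.w
\qquad\text{for }w\in W_b .
\end{equation}

Now we take the twisted character. A trace of the form
$\tr_W(\delta_bF)$ depends only on the restriction of $F$ to $W_b$, so
we may insert \eqref{eq:L}. As $d_W=\dim W$, we get
\begin{align*}
\chi_{Sf}(y,b)
&=\sum_{W\in\Lambda_i}\dim W\cdot\tr_W\big(\delta_b\,y^{-1}L_f(W)\big)\\
&=\sum_{a\in H_j}\chi_f(b,a)\sum_{W\in\Lambda_i}
\dim W\cdot\tr_W\big(\delta_b\,(ay)^{-1}\big).
\end{align*}
The element $ay$ lies in $G$. By lemma \ref{lem:wed}.2, the inner sum is
$|G|$ for $a=y^{-1}$ and zero for all other $a$.
\end{proof}

\subsection{Neutral sector and orbifold category}

The proof of the theorem is complete. Some authors define $J$-modularity
through the neutral sector or through the orbifold category instead.
Both variants follow without a comparison theorem.

\begin{Corollary}
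\begin{enumerate}
\item All sectors of $\calc^J(G)$ are non-zero, and the neutral sector
$\cald(G)\text{-}\mathrm{mod}$ is modular.
\item The orbifold category of $\calc^J(G)$ is
$\cald(H)\text{-}\mathrm{mod}$. It is modular if $|H|\neq0$ in $\KK$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The sector $\calc_j$ contains the non-zero module $A\delta_a$ for
$a\in H_j$. The operator $S$ preserves $\calv_{1,1}$ and is therefore
invertible on it. In the basis $(\id_V)_{V\in\Lambda_1}$, its entries are
$\tr(c_{W,V^*}\circ c_{V^*,W})$. Up to the permutation $V\mapsto V^*$,
this is the ordinary $S$-matrix of $\calc_1$.

An object of the orbifold category is an object $V$ with isomorphisms
$\psi_j:{}^jV\to V$ such that $\psi_i\circ{}^i\psi_j=\psi_{ij}$. Put
$x*v:=\psi_{\pi(x)}(x.v)$. The conditions on $\psi$ say exactly that $*$
is an action of $H$ which extends that of $G$ and satisfies
$x*V_a=V_{xax^{-1}}$. Morphisms, tensor products and duals correspond.
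For $u$ of degree $a$, braiding and twist become
$u\otimes v\mapsto a*v\otimes u$ and $u\mapsto a*u$. So the orbifold
is the ribbon category $\cald(H)\text{-}\mathrm{mod}$, which is modular
by part 1 applied to $H$ and the trivial acting group.
\end{proof}

\section{Outlook}

Twisted characters also describe the second generator of the modular
group. Kirillov's operator $T$ sends $f:V\to{}^iV$ to
$\theta_{{}^iV}\circ f$, which maps $v\in V_a$ to $a.f(v)$. Hence
$\chi_{Tf}(x,a)=\chi_f(a^{-1}x,a)$. Thus $|G|^{-1}S$ and $T$ act through
the usual action of $SL(2,\mathbb Z)$ on commuting pairs, as the
geometry of the torus suggests.

Our proof never divides by $|J|$. Theorem \ref{thm:main} therefore holds
even when the characteristic of $\KK$ divides $|J|$, where the orbifold
category is not semisimple. For Turaev's notion of modularity, this
range of fields was already covered in \cite{TV}. It would be
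interesting to extend the computation to theories twisted by a
$3$-cocycle on $H$, where functions on commuting pairs should be
replaced by sections of a line bundle.

\end{document}
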